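\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IZ}{I_{\Z_p}}
\newcommand{\IQ}{I_{\Q/\Z}}
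\newcommand{\Eo}{\mathrm{Eo}}
\newcommand{\eo}{\mathrm{eo}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{Anderson Duals of Compactified Higher Real $K$--theory Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $n=p-1$. Barthel, Beaudry and Stojanoska computed the shifts by which the higher real $K$--theories $E_n^{hH}$ are Gross--Hopkins self-dual. We lift their theorem from the $K(n)$--local category to spectra with finitely generated homotopy groups, where the shifts are integers rather than residue classes. To each Gorenstein compactification of the Lubin--Tate quotient we attach a ring spectrum, and we determine exactly when it is Anderson self-dual, and with which shift. For the Gorbounov--Hopkins--Mahowald stack the shift is $np^2+n^2-1$. This extends the self-duality of $\mathrm{Tmf}$ with shift $21$ from $p=3$ to all odd primes.
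\end{abstract}

\maketitle

\section{Introduction}

The $K(n)$--local sphere is studied through higher real $K$--theories, the homotopy fixed points of Morava $E$--theory $E=E_n$ under finite subgroups of the stabilizer group $\G_n=\mathbb{S}_n\rtimes\mathrm{Gal}(\F_{p^n}/\F_p)$. For $p$ odd, the first height at which these subgroups can contain $p$--torsion is $n=p-1$. There one has $C_p\subset F\subset G$, where $F\cong C_p\rtimes C_{n^2}$ is maximal finite in $\mathbb{S}_n$ and $G\subset\G_n$ is its extension by the Galois group. Barthel, Beaudry and Stojanoska \cite[Theorem 1.1]{BBS} showed that the Gross--Hopkins duals are
\begin{equation}\label{eq:BBS}
I_nE^{hC_p}\simeq\Sigma^{n^2}E^{hC_p},\qquad I_nE^{hF}\simeq\Sigma^{d}E^{hF},\qquad I_nE^{hG}\simeq\Sigma^{d}E^{hG},
\end{equation}
where
\[ d=np^2+n^2=n^2p+2n^2+n. \]
These spectra are periodic, so the shifts are only residue classes.

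At $p=3$, where $d=22$, more is true. The spectrum $E^{hG}$ is the $K(2)$--localization of the non-periodic spectrum $\mathrm{Tmf}$, whose Anderson dual is $\Sigma^{21}\mathrm{Tmf}$ by a theorem of Stojanoska \cite{Sto}. The connective cover $\mathrm{tmf}$ is self-dual with shift $23$ in the sense of Mahowald and Rezk \cite{MR}. These statements concern all chromatic layers at once, and \eqref{eq:BBS} records only the top one. Our purpose is to prove integral dualities of this kind at every odd prime, and to decide for which global forms of higher real $K$--theory they hold.

To say what a global form is, let $\cM$ be the stack of formal groups of height at most $n$ over $\Z_{(p)}$--algebras, and $\omega$ its line bundle of invariant differentials.

\begin{defn}\label{def:comp}
A \emph{compactification} is a proper flat Gorenstein Deligne--Mumford stack $\cX$ over $\Z_p$, with a flat map $\phi\colon\cX\to\cM$, such that:
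\begin{enumerate}
\item The coarse space is projective. The special fiber of $\cX$ is integral of dimension $n-1$ and is affine over $\cM$.
\item The points of the special fiber whose automorphism group has order divisible by $p$ form a nonempty finite set of closed points. We call them \emph{wild}.
\item The completion of $\cX$ at each wild point $x$ is isomorphic over $\cM$ to $[\Spec E_0/H_x]$, for some $C_p\subseteq H_x\subseteq G$.
\end{enumerate}
Completion means base change to the completed local ring of the coarse space. We write $K$ for the dualizing line bundle of $\cX$ over $\Z_p$.
\end{defn}

Let $\IZ$ denote $p$--adic Anderson duality. Our main result is proved as Propositions \ref{prop:R} and \ref{prop:mono} and Theorem \ref{thm:criterion}.

\begin{thm}\label{thm:A}
Let $p\geq3$ and $n=p-1$. Every compactification $\cX$ determines a $p$--complete $E(n)$--local homotopy commutative ring spectrum $R$ which realizes $\cO_\cX$. Each $\pi_iR$ is finitely generated over $\Z_p$, and $\prod_xE^{hH_x}$ is a retract of $L_{K(n)}R$. For an integer $k$, the following are equivalent:
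\begin{enumerate}
\item[(a)] $\IZ R\simeq\Sigma^{k-1}R$ as spectra;
\item[(b)] $\IZ R\simeq\Sigma^{k-1}R$ as $R$--modules;
\item[(c)] $k\equiv n^2\pmod{2p^2}$ and $K\cong\omega^{(n-k)/2}$.
\end{enumerate}
An equivalence as in (b) induces $I_nE^{hH_x}\simeq\Sigma^kE^{hH_x}$ at every wild point.
\end{thm}

Thus a Serre self-duality of $\cX$ meets exactly one obstruction to being realized in topology, and this obstruction is a congruence. The principal example is the Gorbounov--Hopkins--Mahowald stack $\cN$ of curves $y^{p-1}=x^p+a_1x^{p-1}+\dots+a_p$ for which the right side has at least two distinct roots. It is a compactification with one wild point, whose group is $G$. We write $\Eo$ for its spectrum.

\begin{thm}\label{thm:B}
Let $p\geq3$ and $n=p-1$.
\begin{enumerate}
\item $\IZ\Eo\simeq\Sigma^{d-1}\Eo$ as $\Eo$--modules, and $\pi_i\Eo=0$ for $1-d<i<0$.
\item The connective cover $\eo$ of $\Eo$ is an fp spectrum of type $n$, and its Mahowald--Rezk dual is $\Sigma^{d+1}\eo$.
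\item Let $m$ divide $n^2$ and let $e\geq1$ be prime to $m$. Adjoining an $m$th root of the $e$th power of the discriminant gives a compactification $\cN_{m,e}$ with one wild point, whose group is $C_p\rtimes C_{n^2/m}$. Its spectrum is Anderson self-dual up to a shift if and only if $p$ divides $(m-1)e$, and then $k=d-2n^2pe(m-1)/m$.
\end{enumerate}
\end{thm}

Part (1), and part (3) with $(m,e)=(1,1)$ and $(n^2,1)$, lift the three equivalences \eqref{eq:BBS}. Taking $e=p$ gives an integral duality for every finite subgroup of $\mathbb{S}_n$ with $p$--torsion. The cases with $p\nmid(m-1)e$ show that the congruence in (c) does not follow from the condition on $K$. We do not use \eqref{eq:BBS}, and we recover it as Corollary \ref{cor:local}.

The closest earlier results are those of \cite{MR,Sto} and Meier's classification of the self-dual spectra $\mathrm{Tmf}_1(N)$ \cite{Mei}. At $p=2$ there is the $C_2$--equivariant duality of Greenlees and Meier \cite{GrM} for $BP\mathbb{R}\langle n\rangle$. Later work on duals of higher real $K$--theories, such as \cite{HLS,BGHS}, is $K(n)$--local. The relation between the curves above and $E^{hG}$ is due to Gorbounov, Hopkins and Mahowald \cite{GM}. Hill \cite{Hil06,Hil08} studied the hypothetical spectrum $\eo_{p-1}$ attached to them, and computed what its homotopy should be at $p=5$.

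The proof rests on one observation. If $\wh\cO$ is the completion of $\cO_\cX$ at the wild points, then $\wh\cO/\cO_\cX$ has injective dimension at most $n$, although $\cX$ has infinite cohomological dimension. Since $n<2p-2$, Bousfield's realization method \cite{Bou} applies to this quotient. Lifting problems for $R$ and for its dual therefore reduce to the wild points, where they are solved by the calculations of Hopkins and Miller.

The method needs $n=p-1$, both for this inequality and for the wild points to be isolated, and we prove nothing at other heights. It produces rings and modules only in the homotopy category. Also, $L_{K(n)}R$ has further summands when $\cX$ has points of height $n$ which are not wild.

\subsection*{Notation and conventions}
Throughout, $p$ is odd, $n=p-1$, and spectra are $p$--local. We take $E$ to be the Lubin--Tate theory of the Honda formal group over $\F_{p^n}$, so $E_*=\W[[u_1,\dots,u_{n-1}]][u^{\pm1}]$ with $|u|=-2$. The maximal ideal of $E_0$ is $\mathfrak m$. The elements $\zeta,\tau\in F$ have orders $p$ and $n^2$.

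We write $(-)^*$ for Pontryagin duality, $\IQ$ for Brown--Comenetz duality, and $(-)^\vee$ for the dual of a vector bundle or finite spectrum. Then $\IZ Y=\IQ(Y/p^\infty)$ and $I_nY=\IQ M_nY$, where $M_n$ is the monochromatic layer. Sheaves are quasi-coherent.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the algebraic input and the realization lemma. In Section \ref{sec:mono} we construct $R$, split its monochromatic layer, and compute the homology of its dual. Section \ref{sec:GHM} shows that $\cN$ is a compactification. The shifts are determined in Section \ref{sec:final}.

\section{Preliminaries on compactifications and their sheaves}\label{sec:prelim}

We bound some injective dimensions, record a form of Serre duality, and explain how to realize sheaves by spectra. In this section and the next, $\cX$ is a fixed compactification and $W$ is its set of wild points.

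\subsection{Injective dimension and Serre duality}
Let $\iota\colon\wh\cX\to\cX$ be the disjoint union of the completions at $W$. This map is flat and affine. For a line bundle $N$, put $\wh N=\iota_*\iota^*N$. The special fiber is integral, so $N/p\to\wh N/p$ is injective. Hence $N\to\wh N$ is injective with torsion-free cokernel $\cQ\otimes N$, where $\cQ=\wh\cO/\cO$. For a closed point $y$, let $\cJ_y$ be the $n$th local cohomology sheaf of $\cO$ at $y$.

\begin{lem}\label{lem:inj}
The sheaves $\cQ\otimes N$ on $\cX$ and $\phi_*(\cQ\otimes N/p^\infty)$ on $\cM$ have injective dimension at most $n$. If $y$ is not wild, then $\phi_*\cJ_y$ is injective.
\end{lem}

\begin{proof}
On $\cX$, injective dimension can be tested against coherent sheaves $\cG$. The map $\iota$ is flat and is an isomorphism over every infinitesimal neighborhood of $W$. So $\cQ\otimes N$ has no local cohomology along $W$, and
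\[ \Ext^s_\cX(\cG,\cQ\otimes N)=\Ext^s_U(\cG,\cQ\otimes N),\qquad U=\cX\smallsetminus W. \]
The stack $U$ is tame, so pushforward to its coarse space is exact. A sheaf on $U$ therefore has no cohomology above the dimension of its support. Since $U$ is Gorenstein of dimension at most $n$, the sheaf $\mathcal{E}xt^j(\cG,N)$ is supported in dimension at most $n-j$. Thus $\Ext^s_U(\cG,N)=0$ for $s>n$. The same argument on $\iota^{-1}U$ gives $\Ext^s_U(\cG,\wh N)=0$ for $s>n$. The bound passes to the cokernel $\cQ\otimes N$, to its localization at $p^{-1}$, and to $\cQ\otimes N/p^\infty$.

The sheaf $\cJ_y$ is \'etale locally injective, because $\cX$ is Gorenstein. If $y\in U$, sheaves supported at $y$ have no higher cohomology, so $\cJ_y$ is injective.

Finally, $\phi_*$ preserves injectives because $\phi$ is flat. Its higher derived functors vanish on $p$--power torsion sheaves by Definition \ref{def:comp}(1).
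\end{proof}

Call a vector bundle \emph{$C_p$--free} if its fiber at each wild point is a free $\F_{p^n}[C_p]$--module. This property is preserved by duals and by tensoring with any vector bundle.

\begin{lem}\label{lem:serre}
Let $\cU$ be $C_p$--free. For all $s\in\Z$ and $j\geq1$ there are isomorphisms
\begin{align*}
H^s(\cX,\cU\otimes K/p^j)&\cong H^{n-1-s}(\cX,\cU^\vee/p^j)^*,\\
H^s(\cX,\cU\otimes\wh K/p^j)&\cong H^{n-1-s}_W(\cX,\cU^\vee/p^j)^*,
\end{align*}
natural in $\cU/p^j$ and compatible as $j$ varies. The map $K\to\wh K$ is dual to forgetting supports. The groups in the second line vanish for $s\neq0$.
\end{lem}

\begin{proof}
Let $c\colon\cX\to\overline X$ be the coarse space, and $\overline K[n-1]$ its relative dualizing complex over $\Z_p$. \'Etale locally near a closed point of $\overline X$, we have $\cX=[\Spec S/\Gamma]$ with $\Gamma$ the stabilizer. Let $M$ be the $S$--module given by $\cU^\vee$. After shrinking, $M$ is a cohomologically trivial $\Gamma$--module: either $|\Gamma|$ is invertible, or lifting a free basis of the fiber shows that $M$ is induced as a $C_p$--module. The same holds for $M^\vee\otimes K_S$. The norm identifies $M^\Gamma$ with the derived coinvariants, so duality for the finite map $S^\Gamma\to S$ gives
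\[ R\Hom_{S^\Gamma}(M^\Gamma,\overline K)\simeq R\Hom_{S^\Gamma}(M,\overline K)^{h\Gamma}\simeq(M^\vee\otimes K_S)^\Gamma. \]
This module is torsion-free. After inverting $p$, the isomorphism is given by $|\Gamma|^{-1}$ times the trace, which is independent of the chart. So these isomorphisms glue, and $c_*(\cU\otimes K)$ is the Grothendieck dual of $c_*\cU^\vee$.

On $C_p$--free bundles, $c_*$ has no higher derived functors and commutes with reduction modulo $p^j$. The assertions now follow from global and local Grothendieck duality on $\overline X$. Naturality may be checked locally on $\overline X$, where maps between $C_p$--free bundles modulo $p^j$ lift to integral maps.
\end{proof}

\subsection{Realizing sheaves}
Let $B=v_n^{-1}BP$, which has the Bousfield class of $E(n)$. Evenly graded $B_*B$--comodules are the same as sheaves on $\cM$ \cite{Nau}. So $B_*Y$ gives sheaves $\cH_tY$ with $\cH_{t+2}Y=\cH_tY\otimes\omega$, and the Adams--Novikov spectral sequence reads
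\begin{equation}\label{eq:anss}
H^s(\cM,\cH_tY)\Longrightarrow\pi_{t-s}L_nY.
\end{equation}
It has a horizontal vanishing line on a finite page \cite[Chapter 8]{Rav92}.

A \emph{sparse complex} is a finite spectrum $Y$ with cells in dimensions divisible by $2n$. It gives a vector bundle $\cV_Y=\phi^*\cH_0Y$. The spectrum $B$ is a sequential colimit of sparse complexes $Y_\nu$, namely desuspended skeleta of $BP$. Extended comodules are acyclic, so for a $p$--power torsion sheaf $\cG$ we have
\begin{equation}\label{eq:colim}
\colim_\nu H^s(\cX,\cV_{Y_\nu}\otimes\cG\otimes\omega^{\bullet})=
\begin{cases}\text{the comodule of }\phi_*\cG& s=0,\\0&s>0.\end{cases}
\end{equation}

Since $B_*B$ lies in degrees divisible by $2n$, every even comodule is a sum of comodules of \emph{weight} $w\in\Z/n$, meaning concentrated in degrees $\equiv2w\pmod{2n}$. A \emph{split} spectrum is a $p$--complete $E(n)$--local spectrum with a decomposition $Y=\bigvee_wY_w$ such that $B_*(Y_w/p^\infty)$ has weight $w$. Maps of split spectra preserve the decomposition. Spheres and smash products are localized and completed when regarded as split spectra.

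Put $\cT Y=\cH_0(Y/p^\infty)$. A split spectrum $Y$ \emph{realizes} a torsion-free sheaf $\cG$ on $\cX$ if it is given with an isomorphism $\cT Y\cong\phi_*(\cG/p^\infty)$. Then $Y/p^j$ has even homology $\phi_*(\cG/p^j)$. The proof of the next lemma is Bousfield's argument \cite{Bou}; see also \cite[Section 2]{Pst}.

\begin{lem}\label{lem:lift}
Let $N$ be a line bundle on $\cX$ and $Y$ a split spectrum.
\begin{enumerate}
\item Some split spectrum $Q$ realizes $\cQ\otimes N$. For any such $Q$, homotopy classes of split maps $Y\to Q$ correspond bijectively to maps $\cT Y\to\cT Q$.
\item Let $A\to\wh A$ be a map of split spectra realizing $N\to\wh N$. A split map $g\colon Y\to\wh A$ lifts to $A$ if and only if $\cT g$ lands in $\cT A$. The split lift is unique up to homotopy.
\end{enumerate}
\end{lem}

\begin{proof}
We work in one weight at a time. An injective comodule $\cJ$ is the homology of the local spectrum representing $\Hom_{B_*B}(B_*(-),\cJ)$. Hence a local spectrum $T$ whose homology has injective dimension at most $n$ has a finite Adams resolution, giving a spectral sequence
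\[ \Ext^{s,t}_{B_*B}(B_*Z,B_*T)\Longrightarrow[\Sigma^{t-s}Z,T] \]
concentrated in $0\leq s\leq n$. If $B_*Z$ and $B_*T$ have the same weight, it is also concentrated in $2n\mid t$. As $n+1<2n$, we obtain
\begin{equation}\label{eq:maps}
[Z,T]=\Hom_{B_*B}(B_*Z,B_*T),\qquad[\Sigma Z,T]=0.
\end{equation}

A comodule of injective dimension between $1$ and $n$ is the kernel of a surjection from an injective onto a comodule of smaller injective dimension. By induction and \eqref{eq:maps} this surjection is realized, and its fiber realizes the kernel. By Lemma \ref{lem:inj}, this applies to $\phi_*(\cQ\otimes N/p^\infty)$. The resulting spectrum $T$ is rationally trivial, so $T=Q/p^\infty$ for $Q=\Sigma^{-1}T^\wedge_p$. Since $Q$ is $p$--complete, $[\Sigma^iY,Q]=[\Sigma^iY/p^\infty,Q/p^\infty]$, and (1) follows from \eqref{eq:maps}. For (2), the cofiber of $A\to\wh A$ realizes $\cQ\otimes N$, and we apply both parts of \eqref{eq:maps}.
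\end{proof}

\subsection{Recollections on higher real $K$--theory}
For the following results, see \cite[Section 2]{Nav}, \cite[Section 2]{HMS} or \cite[Sections 3 and 4.2]{BBS}.

\begin{thm}[Hopkins--Miller]\label{thm:HM}\
\begin{enumerate}
\item The element $\zeta$ acts on $\mathfrak m/(p,\mathfrak m^2)$ as one Jordan block, whose fixed line is spanned by $u_1$. The image of $\alpha_1$ in $H^1(C_p,E_{2n}/\mathfrak m)$ is nonzero.
\item We have $\wh H^0(C_p,E_*)=\F_{p^n}[\delta^{\pm1}]$ with $|\delta|=2p$. A nonzero multiple of $\delta^i$ is a permanent cycle if $p\mid i$, and supports a nonzero $d_{2n+1}$ otherwise.
\item We have $\wh H^*(G,E_*)=\F_p[\alpha,\beta^{\pm1},\Delta^{\pm1}]/(\alpha^2)$, with generators of bidegrees $(1,2n)$, $(2,2np)$ and $(0,2n^2p)$. The classes $\alpha$, $\beta$ and $\Delta^p$ are permanent cycles. Up to units, the differentials are generated by $d_{2n+1}\Delta=\alpha\beta^n$ and $d_{2n^2+1}(\alpha\Delta^n)=\beta^{n^2+1}$.
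\end{enumerate}
In the homotopy fixed point spectral sequences, transfers are permanent cycles.
\end{thm}

\begin{cor}\label{cor:HM}
Let $C_p\subseteq H\subseteq G$.
\begin{enumerate}
\item An $H$--invariant unit in $E_i$ lifts to $\pi_iE^{hH}$ if and only if $2p^2\mid i$.
\item The map $\pi_iE^{hG}\to(E_i)^G$ is an isomorphism for $-d\leq i\leq1$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $[H:C_p]$ is prime to $p$, the transfer reduces (1) to $H=C_p$. An invariant unit has nonzero image in $\wh H^0$, so Theorem \ref{thm:HM}(2) applies.

For (2), the classes of positive filtration on the $E_\infty$--page are $\beta^j\Delta^{pl}$ with $1\leq j\leq n^2$, and $\alpha\beta^j\Delta^l$ with $0\leq j<n$ and $l\not\equiv-1\pmod p$. For $l\geq0$ their stems are at least $3$. For $l<0$ the highest classes of the two kinds are $\beta^{n^2}\Delta^{-p}$ and $\alpha\beta^{n-1}\Delta^{-2}$, in stems $-2n^2p-2n^2$ and $1-2n^2p-2np$. Differentials leave the zero line only in stems which are nonzero multiples of $2n^2p$. As $d<2n^2p$, the claim follows.
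\end{proof}

Let $X=\Sym^n(C\alpha_1)$, the summand of $(C\alpha_1)^{\wedge n}$ cut out by the symmetrizing idempotent. It has one cell in each dimension $0,2n,\dots,2n^2$; its use with $E^{hH}$ is standard, see for example \cite{Cha}. Put $\cV=\cV_X$. By Theorem \ref{thm:HM}(1), the fiber of $\cV$ at a wild point is the $(p-1)$st symmetric power of a Jordan block of size two. So $\cV$ is $C_p$--free.

\section{The compactified spectrum and its monochromatic layer}\label{sec:mono}

In this section we construct $R$, and compare its Anderson dual with the Gross--Hopkins dual of $\wh R=\prod_{x\in W}E^{hH_x}$.

\begin{prop}\label{prop:R}
The spectrum $\wh R$ is split and realizes $\wh\cO$. Up to equivalence, there is a unique map of split spectra $R\to\wh R$ realizing $\cO\to\wh\cO$. It is a map of homotopy commutative ring spectra, and each $\pi_iR$ is finitely generated over $\Z_p$.
\end{prop}

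\begin{proof}
Let $H=H_x$. The extension $E^{hH}\to E$ is faithfully Galois \cite[Section 3.1]{HMS}, so $B\wedge E^{hH}/p^j\simeq(B\wedge E/p^j)^{hH}$. The map $\wh\cX\to\cM$ is affine modulo $p^j$, so the associated spectral sequence lies on the zero line. Thus $\wh R/p^j$ has even homology $\phi_*(\wh\cO/p^j)$. The central subgroup $\mu_n\subset\G_n$ acts on $\wh R$ by ring maps, and its eigenspaces in $B_*E$ are the weight spaces. This splits $\wh R$ compatibly with its product and unit.

By Lemma \ref{lem:lift}(1), the surjection $\wh\cO\to\cQ$ is realized by a map $\wh R\to Q$. Let $R$ be its fiber. It realizes $\cO$, and it is unique by Lemma \ref{lem:lift}(2).

Since $\phi$ is flat, $B_*(R/p^j)$ is flat over $B_*/p^j$. By the K\"unneth theorem, each $R^{\wedge a}$ is split and $\cH_0(R^{\wedge a}/p^j)=\phi_*(\cO/p^j)^{\otimes a}$. As $\cO$ is a subring of $\wh\cO$, the product $R^{\wedge a}\to\wh R$ has a unique split lift to $R$. The cases $a=0,2$ define the unit and product. Uniqueness for $a=1,2,3$ gives the axioms.

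The groups $H^s(\cX,\omega^t/p)$ are finite, so each $\pi_i(R/p)$ is finite by \eqref{eq:anss}. Since $R$ is $p$--complete, finite generation follows.
\end{proof}

By flatness, the points of $\cX$ of height $n$ form a finite set, which contains $W$.

\begin{prop}\label{prop:mono}
The spectrum $\Sigma^nM_nR$ has even homology $\bigoplus_y\phi_*\cJ_y$, where $y$ runs over the points of height $n$. The map $M_nR\to M_n\wh R$ has a weight-preserving section which induces the inclusion of the wild summands. In particular, $\wh R$ is a retract of $L_{K(n)}R$.
\end{prop}

\begin{proof}
Consider the chromatic cofiber sequences
\begin{equation}\label{eq:chrom}
N_iR\to L_iN_iR\to N_{i+1}R\qquad(1\leq i<n),
\end{equation}
where $N_1R=R/p^\infty$ and $N_nR=\Sigma^nM_nR$. On homology, $L_i$ inverts $v_i$ \cite[Theorem 7.5.2]{Rav92}. By flatness, the sequences are short exact on homology and
\[ \cH_0N_nR=\phi_*\bigl(\cO/(p^\infty,v_1^\infty,\dots,v_{n-1}^\infty)\bigr)=\textstyle\bigoplus_y\phi_*\cJ_y. \]
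In the same way, $\cH_0N_n\wh R$ is the sum over wild $y$. The sum over the remaining $y$ is injective by Lemma \ref{lem:inj}, so the projection onto it is realized, weight by weight, by a map $N_nR\to J$. Then $N_nR\to N_n\wh R\vee J$ is an equivalence.
\end{proof}

Put
\[ D=\Sigma^{1-n}\IZ R,\qquad\wh D=\Sigma^{-n}I_n\wh R. \]
These are modules over $R$ and $\wh R$. They are $p$--complete and $E(n)$--local, being Brown--Comenetz duals of torsion $E(n)$--local spectra. Dualizing the composite $\Sigma M_n\wh R\to\Sigma M_nR\to R/p^\infty$ gives a map $D\to\wh D$.

\begin{prop}\label{prop:dual}
The map $D\to\wh D$ is a map of split spectra realizing $K\to\wh K$. The resulting Hurewicz maps
\[ h\colon\pi_{2t}D\to H^0(\cX,K\otimes\omega^t),\qquad h\colon\pi_{2t}\wh D\to H^0(\cX,\wh K\otimes\omega^t) \]
have the following properties.
\begin{enumerate}
\item For $\theta\in\pi_{2t}D$, the module map $\Sigma^{2t}R\to D$ induces multiplication by $h(\theta)$ on mod $p^j$ homology. The same holds for $\wh D$.
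\item The Hurewicz map $\pi_{2t}(D\wedge X)\to H^0(\cX,\cV\otimes K\otimes\omega^t)$ is onto.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be a sparse complex such that $\cV_Y$ is $C_p$--free. Then
\[ \pi_i(D/p^j\wedge Y)=\pi_{1-n-i}(R/p^j\wedge Y^\vee)^*. \]
By Lemma \ref{lem:serre}, the spectral sequence \eqref{eq:anss} for $R/p^j\wedge Y^\vee$ lies in filtrations $0\leq s\leq n-1$. It collapses, since in each weight the first possible differential is $d_{2n+1}$. Dualizing, $\pi_i(D/p^j\wedge Y)$ has a natural finite filtration with quotients
\begin{equation}\label{eq:gr}
H^s(\cX,\cV_Y\otimes K\otimes\omega^t/p^j),\qquad 2t-s=i.
\end{equation}
The dual of the inclusion of filtration $n-1$ is a natural surjection
\[ h_Y\colon\pi_{2t}(D/p^j\wedge Y)\to H^0(\cX,\cV_Y\otimes K\otimes\omega^t/p^j). \]

The bottom cell of $X$ gives a locally split equalizer $\cO\to\cV\rightrightarrows\cV\otimes\cV$. Hence $h_{X\wedge Y}$ and $h_{X\wedge X\wedge Y}$ determine a natural map $h_Y$ for every sparse complex $Y$, and so for sequential colimits of sparse complexes. By \eqref{eq:gr} and \eqref{eq:colim}, the homotopy of $D/p^j\wedge X\wedge B$ is even and $h_{X\wedge B}$ is an isomorphism. The same then holds for the retract $B$ of $X\wedge B$. By naturality for the structure maps of $B$ and $B\wedge B$, the map $h_B$ is an isomorphism of comodules. These maps are compatible in $j$, so $\cT D\cong\phi_*(K/p^\infty)$. The classes of filtration $n-1$ for $R_w$ have degree $\equiv2w+1-n\pmod{2n}$. So the summand of $D$ dual to $R_w$ has weight $-w$, and $D$ is split.

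By naturality for $Y\to Y\wedge B$, the map $h_Y$ is the Hurewicz map. Its source and target are finite, so passing to the limit over $j$ proves (2).

The same argument applies to $\wh D$, using the second line of Lemma \ref{lem:serre} and
\[ \pi_{2t+1-n}(M_n\wh R/p^j\wedge Y^\vee)=H^{n-1}_W(\cX,\cV_Y^\vee\otimes\omega^t/p^j) \]
for $\cV_Y$ a $C_p$--free bundle. The map $M_n\wh R/p^j\to R/p^j$ is the section of Proposition \ref{prop:mono} followed by the $n-1$ connecting maps of \eqref{eq:chrom}, reduced modulo $p^j$. By the geometric boundary theorem \cite[Theorem 2.3.4]{Rav86}, it induces the composite of the algebraic connecting maps. Up to sign, this is the map which forgets supports. By Lemma \ref{lem:serre}, $D\to\wh D$ therefore realizes $K\to\wh K$.

For (1), let $r\in\pi_*(R/p^j\wedge Y)$ have Hurewicz image $\bar r$. The element $h_Y(r\theta)$ is determined by its pairings with the classes $c$ of filtration $n-1$ in $\pi_*(R/p^j\wedge Y^\vee\wedge X^\vee)$. Since \eqref{eq:anss} is multiplicative, $rc\in\pi_*(R/p^j\wedge X^\vee)$ is the class $\bar rc$ of filtration $n-1$. By the naturality in Lemma \ref{lem:serre},
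\[ \langle r\theta,c\rangle=\langle\theta,rc\rangle=\langle h(\theta),\bar rc\rangle=\langle\bar r\,h(\theta),c\rangle. \]
Letting $Y$ run through the $Y_\nu$ proves (1) for $D$. For $\wh D$, use cohomology with supports in $W$.
\end{proof}

Call a class in $\pi_*D$ or $\pi_*\wh D$ a \emph{generator} if the associated module map is an equivalence.

\begin{cor}\label{cor:locglob}
A class $\theta$ of even degree is a generator if and only if $h(\theta)$ vanishes nowhere. A section of $K\otimes\omega^t$ comes from $\pi_{2t}D$ if and only if its restriction to $\wh\cX$ comes from $\pi_{2t}\wh D$.
\end{cor}

\begin{proof}
Mod $p$ homology detects equivalences of $p$--complete local spectra, and $\phi_*$ detects isomorphisms on the special fiber. So Proposition \ref{prop:dual}(1) gives the first claim. For the second, a class in $\pi_{2t}\wh D$ has the same Hurewicz image as its component of weight $t$. Apply Lemma \ref{lem:lift}(2) to this component.
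\end{proof}

\section{The Gorbounov--Hopkins--Mahowald stack}\label{sec:GHM}

In this section we check that $\cN$ is a compactification. The formal group, and its versality at the wild point, go back to \cite{GM}. We give proofs because we also need the singular curves.

Let $A=\Z_p[a_1,\dots,a_p]$ and $f=x^p+a_1x^{p-1}+\dots+a_p$. Let $\cY$ be the quotient stack of $\Spec A$ by the substitutions $(x,y)\mapsto(\lambda^nx+r,\lambda^py)$ in the equation $y^n=f(x)$. Give $a_i$ degree $ni$ and $r$ degree $n$, and let $\omega^t$ be the line bundle of functions of degree $t$. Then $\cN\subset\cY$ is the open substack on which $f$ has at least two distinct roots. Choosing a root and translating it to $0$ gives a finite flat cover of degree $p$
\[ \rho\colon\PP\to\cN, \]
where $\PP$ is the weighted projective stack of $\Z_p[a_1,\dots,a_n]$.

\begin{lem}\label{lem:N}
The stack $\cN$ is smooth, proper and Deligne--Mumford over $\Z_p$, with projective coarse space and integral special fiber of dimension $n-1$. Its only wild point is $f=x^p-x$, with automorphism group of order $pn^2$. Moreover,
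\[ K\cong\omega^{(n-d)/2},\qquad K_\PP\cong\omega^{-n^2p/2}. \]
\end{lem}

\begin{proof}
Smoothness, integrality and the dimension are clear from the presentation. Properness, and ampleness of $\omega$, descend along the finite surjection $\rho$. In characteristic $p$, an infinitesimal automorphism $x\mapsto x+\epsilon(bx+r)$ requires $(bx+r)f'=0$. Since $f'\neq0$ on $\cN$, it is trivial, so $\cN$ is Deligne--Mumford.

In characteristic $p$, an automorphism of order $p$ is a translation by some $r\neq0$. This forces $f=x^p-r^nx+c$, which is geometrically equivalent to $x^p-x$. The automorphisms of the latter are the pairs with $r\in\F_p$ and $\lambda^{n^2}=1$. Finally, $da_1\cdots da_p/dr$ has degree $n\bigl(\binom{p+1}{2}-1\bigr)=(d-n)/2$, and $da_1\cdots da_n$ has degree $n^2p/2$.
\end{proof}

Define a parameter $z$ at infinity by $x=z^{-n}$ and $y=z^{-p}g^{1/n}$, where $g=1+a_1z^n+\dots+a_pz^{np}$. Put
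\[ \ell(z)=-\frac1n\int\frac{dx}{y}=\int_0^zg^{-1/n}\,dz=z-\frac{a_1}{np}z^p+\cdots. \]

\begin{lem}\label{lem:fgl}
The series $\ell$ is the logarithm of a formal group law over $A$, with $v_1\equiv a_1\pmod p$. Its height is at most $n$ at every point of $\cN(\overline\F_p)$.
\end{lem}

\begin{proof}
Let $\breve\W=W(\overline\F_p)$. Suppose $f=\prod_{i=1}^m(x-e_i)^{m_i}$, where the $e_i\in\breve\W$ are distinct modulo $p$ and $0<m_i<n$. The normalization $C$ of $\PP^1_{\breve\W}$ in $y^n=f$ is a tame $\mu_n$--cover, smooth and proper over $\breve\W$, and totally ramified at infinity. Let $\chi$ be the character by which $\mu_n$ acts on $dx/y$.

On the generic fiber, a differential $q(x)\,dx/y$ is regular above $e_i$ if and only if $\mathrm{ord}_{e_i}q-m_i/n>-1$, that is, if and only if $q$ is regular at $e_i$. At all other points, including infinity, $dx/y$ is regular and nonvanishing. So the $\chi$--part of $H^0(C,\Omega^1)$ has rank one. It is generated by $dx/y$, since this is a unit multiple of $dz$ and the special fiber is irreducible.

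The corresponding idempotent in $\Z_p[\mu_n]$ cuts out a one-dimensional summand $\wh J_\chi$ of the formal Jacobian. The Abel--Jacobi map $\mathrm{Spf}\,\breve\W[[z]]\to\wh J_\chi$ pulls an invariant differential back to $dx/y$. So it is an isomorphism, and $\ell$ defines a formal group law over $\breve\W$. Its reduction is the identity component of a summand of the $p$--divisible group of the Jacobian. The height of that summand is the dimension of $H^1$ of a rank one local system on $\PP^1$ with $m+1$ punctures and nontrivial local monodromies. This is $m-1\leq n$.

In particular, the coefficients of $\ell^{-1}(\ell(z)+\ell(z'))$, which lie in $A[1/p]$, are integral at every $\breve\W$--point with unit discriminant. So they lie in $A$. The formula for $v_1$ is read off from $\ell$. The only points of $\cN(\overline\F_p)$ not yet treated are $f=(x-e_1)^n(x-e_2)$. There $a_1=e_1-e_2\neq0$, so the height is one.
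\end{proof}

Translation preserves $dx/y$, so $z\mapsto z(1+rz^n)^{-1/n}$ is a strict isomorphism of formal group laws. We obtain a formal group on $\cY$ with invariant differentials $\omega$.

This formal group can be twisted by any $c\in\Z_p^\times$: extend scalars to $\breve\W$, and descend along the Witt vector Frobenius composed with $[c]$. The descent is effective by Lang's theorem, since each homogeneous piece of $(\breve\W\otimes A)[z]/z^j$ is finite free over $\breve\W$. Twisting changes nothing over $\breve\W$, and it multiplies the Frobenius endomorphism at an $\F_p$--point by $c^{\pm1}$.

\begin{prop}\label{prop:N}
After a suitable twist, $\cN$ is a compactification whose wild point has group $G$. Moreover, $\cV\cong\rho_*\cO$ and $\cV^\vee\cong\rho_*\omega^{n^2}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:fgl}, the only common zero of $v_1,\dots,v_n$ in $\Spec\F_p[a_1,\dots,a_n]$ is the origin. So $p,v_1,\dots,v_n$ is a regular sequence, and $\PP\to\cM$ is flat by Landweber's theorem. Hence $\cN\to\cM$ is flat.

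Over $\Spec MU_*$, the stack $\cY$ classifies a polynomial $f$ and a strict coordinate, up to translation. Translation by $r$ changes the coefficient of $z^p$ in the coordinate by a unit multiple of $r$, so this coefficient can be normalized to zero in a unique way. Thus $\cY$ is affine over the stack of all formal groups. The formal group of $f=x^p$ is additive, so the special fiber of $\cN$ is the full preimage of $\cM$ in that of $\cY$. It is therefore affine over $\cM$.

The automorphisms of the wild point act faithfully on its formal group. As they include $C_p$, the height is divisible by $p-1$, so it equals $n$. The subgroups of $\mathbb S_n$ of order $pn^2$ are conjugate \cite[Section 2.2]{HMS}. So we may identify this formal group with the Honda group over $\overline\F_p$ in such a way that the automorphism group of the point is $F$.

The classifying map from the Lubin--Tate ring to the completed strict local ring of $\cN$ is $F$--equivariant. Both are power series rings over $\breve\W$ in $n-1$ variables. On cotangent spaces modulo $p$, it sends $u_1$ to a unit multiple of $a_1$, which is nonzero since $a_1=0$ is a smooth divisor. The kernel on cotangent spaces is $\zeta$--stable and misses the fixed line, so it is zero by Theorem \ref{thm:HM}(1). The classifying map is therefore an isomorphism.

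It remains to match the Galois actions. Write $\G_n=\mathbb D^\times/p^\Z$, with $\mathbb D$ the division algebra of invariant $1/n$, and let $\widetilde G\subset\mathbb D^\times$ be the preimage of $G$. It is generated by $F$ and a uniformizer $\gamma$, which we may choose to commute with $\zeta$. The Frobenius $\varphi$ of the point $x^p-x$ is also a uniformizer which normalizes $F$ and commutes with $\zeta$. So $c=\gamma^{-1}\varphi\in\Z_p[\zeta]^\times$ normalizes $F$. After multiplying $\gamma$ by a power of $\zeta$, we may assume that $c$ normalizes $\langle\tau\rangle$. Since $\langle\tau\rangle$ injects into the residue field, $c$ commutes with $\tau$, and so $c\in\Z_p^\times$. We twist so that the Frobenius becomes $\gamma$. The completion at the wild point is then $[\Spec E_0/G]$.

The extension $\cV_{C\alpha_1}$ is defined on $\cY$, where it is classified by a cocycle of degree $n$ in $A[r]$. This is a multiple of $r$, and a unit multiple by Theorem \ref{thm:HM}(1). So $\cV_{C\alpha_1}$ is the bundle of polynomials of degree at most $1$ in $x$, and $\cV\cong A[x]/f=\rho_*\cO$. By duality for $\rho$ and Lemma \ref{lem:N}, $\cV^\vee\cong\rho_*(K_\PP\otimes\rho^*K^{-1})\cong\rho_*\omega^{n^2}$.
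\end{proof}

\section{Computation of the Anderson dual shifts}\label{sec:final}

We first treat $\Eo$, where a gap in the homotopy groups forces the duality. This determines the duals at the wild points, and the general case follows from Corollary \ref{cor:locglob}.

\subsection{The dual of $\Eo$}
In this subsection $\cX=\cN$, so there is a fiber sequence $\Eo\to E^{hG}\to Q$.

\begin{prop}\label{prop:gap}
We have $\pi_i(\Eo/p^\infty)=0$ for $n-d<i<0$, and $\pi_0(\Eo/p^\infty)=\Q_p/\Z_p$.
\end{prop}

\begin{proof}
Let $2t>n-d$, or equivalently $t+n^2>-n^2p/2$. For $s>0$,
\[ H^s(\cN,\cV^\vee\otimes\omega^t)=H^s(\PP,\omega^{t+n^2})=0. \]
The sheaf $\wh\cO\otimes\cV^\vee\otimes\omega^t$ has no higher cohomology either, since $\cV^\vee$ is $C_p$--free. So neither does $\cQ\otimes\cV^\vee\otimes\omega^t$.

The kernel $\mathcal C$ of the surjection $\cV^\vee\to\cO$ has a filtration with quotients $\omega^{n},\omega^{2n},\dots,\omega^{n^2}$. For $s>0$, the group $H^s(\cQ\otimes\omega^t)$ injects into $H^{s+1}(\cQ\otimes\mathcal C\otimes\omega^t)$. By descending induction on $s$, starting from Lemma \ref{lem:inj}, we obtain
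\begin{equation}\label{eq:Qvan}
H^s(\cN,\cQ\otimes\omega^t)=0\qquad(s>0,\ 2t>n-d).
\end{equation}
Consequently both maps in
\[ H^0(\wh\cO\otimes\cV^\vee\otimes\omega^t)\to H^0(\cQ\otimes\cV^\vee\otimes\omega^t)\to H^0(\cQ\otimes\omega^t) \]
are onto. The composite factors through $H^0(\wh\cO\otimes\omega^t)=(E_{2t})^G$. So we have an exact sequence of torsion-free groups
\[ 0\to H^0(\cN,\omega^t)\to(E_{2t})^G\to H^0(\cN,\cQ\otimes\omega^t)\to0. \]

Now let $n-d<i\leq1$. By Corollary \ref{cor:HM}(2), \eqref{eq:Qvan} and \eqref{eq:anss}, the groups $\pi_i(E^{hG}/p^\infty)$ and $\pi_i(Q/p^\infty)$ vanish for odd $i$. For $i=2t$ they are the last two terms of this sequence tensored with $\Q/\Z$. So for $n-d<i\leq0$, the group $\pi_i(\Eo/p^\infty)$ is zero if $i$ is odd, and is $H^0(\cN,\omega^{i/2})\otimes\Q/\Z$ if $i$ is even. Since $H^0(\cN,\omega^t)\subseteq H^0(\PP,\omega^t)$, the claim follows.
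\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
By Proposition \ref{prop:gap}, $\pi_iD=0$ for $1-n<i<d+1-2n$. This range contains $d-n-2nj$ for $1\leq j\leq n$. So the inclusion of the bottom cell induces a surjection
\[ \pi_{d-n}D\to\pi_{d-n}(D\wedge X). \]
Fix a trivialization $K\otimes\omega^{(d-n)/2}\cong\cO$. By Proposition \ref{prop:dual}(2), some class in the target has Hurewicz image $1\in H^0(\cN,\cV)$. A preimage $\theta$ satisfies $h(\theta)=1$, so it is a generator by Corollary \ref{cor:locglob}. Thus $D\simeq\Sigma^{d-n}\Eo$, which is the stated duality.

The vanishing of $\pi_iD$ now gives $\pi_i\Eo=0$ for $1-d<i<1-n$. For $n-d<i<0$, Proposition \ref{prop:gap} shows that the finitely generated module $\pi_i\Eo$ has rank zero and divisible torsion, so it vanishes too.
\end{proof}

\begin{cor}[{\cite[Theorem 1.1]{BBS}}]\label{cor:local}
For every $H\subseteq G$, there is an equivalence of $E^{hH}$--modules $I_nE^{hH}\simeq\Sigma^dE^{hH}$.
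\end{cor}

\begin{proof}
The image of $\theta$ in $\pi_{d-n}\wh D$ is a generator by Corollary \ref{cor:locglob}, which is the case $H=G$. A Galois extension is equivariantly self-dual \cite[Section 6.4]{Rog}. So
\[ I_nE\simeq F_{E^{hG}}(E,I_nE^{hG})\simeq\Sigma^dE \]
as $E$--modules with $G$--action. Now take homotopy fixed points, and use the norm equivalence $E_{hH}\simeq E^{hH}$.
\end{proof}

Since $d\equiv n^2\pmod{2p^2}$, this includes all of \eqref{eq:BBS}.

\subsection{General compactifications}
We return to an arbitrary $\cX$.

\begin{thm}\label{thm:criterion}
Conditions (a), (b) and (c) of Theorem \ref{thm:A} are equivalent. A generator of $D$ maps to a generator of $\wh D$.
\end{thm}

\begin{proof}
The last statement follows from Corollary \ref{cor:locglob}. Both $R/p$ and $D/p$ have even homology, so each condition forces $k$ to be even. Put $N=K\otimes\omega^{(k-n)/2}$.

By Corollary \ref{cor:locglob}, condition (b) holds if and only if $N$ has a nowhere vanishing section $s$ whose restriction to $\wh\cX$ comes from $\pi_{k-n}\wh D$. By Corollary \ref{cor:local}, $\wh D$ has a generator $\theta_0$ of degree $d-n$. Any nowhere vanishing $s$ restricts to $\epsilon\,h(\theta_0)$, where $\epsilon=(\epsilon_x)$ and $\epsilon_x$ is an $H_x$--invariant unit in $E_{k-d}$. By Proposition \ref{prop:dual}(1), this comes from $\pi_{k-n}\wh D$ if and only if each $\epsilon_x$ lifts to $\pi_{k-d}E^{hH_x}$. By Corollary \ref{cor:HM}(1), that happens if and only if $k\equiv d\equiv n^2\pmod{2p^2}$. So (b) and (c) are equivalent.

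Clearly (b) implies (a). Conversely, an equivalence of spectra $\Sigma^{k-n}R\to D$ induces an isomorphism $\phi_*(\cO/p)\cong\phi_*(N/p)$ of sheaves on $\cM$. Let $\theta$ be the image of the unit. Then $h(\theta)$ is nonzero modulo $p$. The special fiber is integral, so multiplication by $h(\theta)$ is an injection
\[ H^0(\cX,\cV_Y\otimes\omega^t/p)\to H^0(\cX,\cV_Y\otimes N\otimes\omega^t/p) \]
for each sparse complex $Y$ and each $t$. These groups are finite. By the projection formula and the isomorphism above, they have the same order. So the injection is a bijection. By \eqref{eq:colim} and Proposition \ref{prop:dual}(1), $\theta$ is a generator, which gives (b).
\end{proof}

\begin{rem}
The dual is determined even when (c) fails. By Proposition \ref{prop:dual} and Lemma \ref{lem:lift}, $\Sigma^{1-n}\IZ R$ is the fiber of the unique split map out of $\wh D\simeq\Sigma^{d-n}\wh R$ which realizes $\wh K\to\wh K/K$.
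\end{rem}

\subsection{The connective cover and the cyclic covers}
Recall from \cite{MR} that a $p$--complete bounded below spectrum $Y$ is fp of type at most $n$ if $\bigoplus_i\pi_i(Y\wedge V)$ is finite for a finite complex $V$ of type $n+1$. Its Mahowald--Rezk dual is $\IQ C_n^fY$, where $C_n^fY$ is the fiber of $Y\to L_n^fY$. The passage between the two dualities below follows the pattern of \cite{GS}.

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Let $Z$ be the cofiber of $\eo\to\Eo$. By part (1), its homotopy lies in degrees at most $1-d$. Since $\Eo$ is $E(n)$--local, $\Eo\wedge V=0$. So $\eo\wedge V\simeq\Sigma^{-1}Z\wedge V$ is bounded on both sides and has finite homotopy groups. Also $L_{K(n)}\eo\simeq L_{K(n)}\Eo\neq0$. Hence $\eo$ is fp of type exactly $n$.

We have $C_n^f\Eo=0$. Bounded above torsion spectra are $L_n^f$--acyclic, so $C_n^fZ\simeq\Sigma^{-1}Z/p^\infty$. Therefore $C_n^f\eo\simeq\Sigma^{-2}Z/p^\infty$, and the dual of $\eo$ is $\Sigma^2\IZ Z$. In the cofiber sequence
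\[ \IZ Z\to\IZ\Eo\to\IZ\eo, \]
the first term has homotopy in degrees at least $d-2$, and the last in degrees at most $0$. By part (1), $\IZ Z\simeq\tau_{\geq1}\Sigma^{d-1}\Eo\simeq\Sigma^{d-1}\eo$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
The stack $\cN\otimes\W$ has one wild point, with completion $[\Spec E_0/F]$. The discriminant $\Delta_f$ of $f$ is a section of $\omega^{n^2p}$, and is a unit there. Rescale it by an element of $\W^\times$ so that $\Delta_f\equiv u^{-n^2p}$ modulo $\mathfrak m$. Put $w=en^2p/m$, and let $\cN_{m,e}$ be the hypersurface $\xi^m=\Delta_f^e$ in the total space of $\omega^w$ over $\cN\otimes\W$. It is finite flat over $\cN$ and Gorenstein. By adjunction,
\[ K\cong\omega^{(n-d)/2+(m-1)w}. \]
Its special fiber is integral, because $e$ is prime to $m$ and, $p$ being odd, $\Delta_f$ has a simple zero along the divisor where two roots meet.

By Hensel's lemma, $\Delta_f^e$ has $m$ distinct $m$th roots in $E_{2w}$. The element $\zeta$ fixes them. The element $\tau$ multiplies them by the $w$th power of a primitive $n^2$th root of unity, which has order $m$. So $\cN_{m,e}$ is a compactification with one wild point, whose group is $C_p\rtimes C_{n^2/m}$.

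Since $\omega$ is ample, the only $k$ with $K\cong\omega^{(n-k)/2}$ is $k=d-2(m-1)w$. This is congruent to $n^2$ modulo $2p^2$ if and only if $p$ divides $(m-1)e$. Theorem \ref{thm:criterion} completes the proof.
\end{proof}

\begin{thebibliography}{BGHS22}

\bibitem[BBS19]{BBS} T.~Barthel, A.~Beaudry, and V.~Stojanoska, \emph{Gross--Hopkins duals of higher real $K$--theory spectra}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1705.07036.

\bibitem[BGHS22]{BGHS} A.~Beaudry, P.~G. Goerss, M.~J. Hopkins, and V.~Stojanoska, \emph{Dualizing spheres for compact $p$--adic analytic groups and duality in chromatic homotopy}, Invent. Math. \textbf{229} (2022).

\bibitem[Bou85]{Bou} A.~K. Bousfield, \emph{On the homotopy theory of $K$--local spectra at an odd prime}, Amer. J. Math. \textbf{107} (1985), 895--932.

\bibitem[Cha19]{Cha} H.~Chatham, \emph{An orientation map for height $p-1$ real $E$ theory}, arXiv:1908.11496.

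\bibitem[GM00]{GM} V.~Gorbounov and M.~Mahowald, \emph{Formal completion of the Jacobians of plane curves and higher real $K$--theories}, J. Pure Appl. Algebra \textbf{145} (2000), 293--308.

\bibitem[GM17]{GrM} J.~P.~C. Greenlees and L.~Meier, \emph{Gorenstein duality for Real spectra}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[GS18]{GS} J.~P.~C. Greenlees and V.~Stojanoska, \emph{Anderson and Gorenstein duality}, Geometric and topological aspects of the representation theory of finite groups, Springer, 2018.

\bibitem[HLS21]{HLS} D.~Heard, G.~Li, and X.~D. Shi, \emph{Picard groups and duality for Real Morava $E$--theories}, Algebr. Geom. Topol. \textbf{21} (2021).

\bibitem[HMS17]{HMS} D.~Heard, A.~Mathew, and V.~Stojanoska, \emph{Picard groups of higher real $K$--theory spectra at height $p-1$}, Compos. Math. \textbf{153} (2017), 1820--1854.

\bibitem[Hil06]{Hil06} M.~A. Hill, \emph{Computational methods for higher real $K$--theory with applications to tmf}, Ph.D. thesis, MIT, 2006.

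\bibitem[Hil08]{Hil08} M.~A. Hill, \emph{The $5$--local homotopy of $eo_4$}, Algebr. Geom. Topol. \textbf{8} (2008); arXiv:0809.0502.

\bibitem[MR99]{MR} M.~Mahowald and C.~Rezk, \emph{Brown--Comenetz duality and the Adams spectral sequence}, Amer. J. Math. \textbf{121} (1999), 1153--1177.

\bibitem[Mei18]{Mei} L.~Meier, \emph{Topological modular forms with level structures: decompositions and duality}, preprint, 2018.

\bibitem[Nau07]{Nau} N.~Naumann, \emph{The stack of formal groups in stable homotopy theory}, Adv. Math. \textbf{215} (2007), 569--600.

\bibitem[Nav10]{Nav} L.~S. Nave, \emph{The Smith--Toda complex $V((p+1)/2)$ does not exist}, Ann. of Math. (2) \textbf{171} (2010), 491--509.

\bibitem[Pst21]{Pst} P.~Pstr\c{a}gowski, \emph{Chromatic homotopy is algebraic when $p>n^2+n+1$}, Adv. Math. \textbf{391} (2021); arXiv:1810.12250.

\bibitem[Rav86]{Rav86} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

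\bibitem[Rav92]{Rav92} D.~C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Stud., vol.~128, Princeton Univ. Press, 1992.

\bibitem[Rog08]{Rog} J.~Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. \textbf{192} (2008), no.~898.

\bibitem[Sto12]{Sto} V.~Stojanoska, \emph{Duality for topological modular forms}, Doc. Math. \textbf{17} (2012), 271--311.

\end{thebibliography}

\end{document}
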